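\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Zu}{\widehat{\Z}^\times}
\newcommand{\dv}{\partial^v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
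\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Axiom}[Lemma]{Axiom}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{Higher Twisted Torsion Invariants for Arbitrary Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohrt characterized higher torsion with coefficients in a finite local system by a list of axioms, for bundles with simple fiber over a base with finite fundamental group. We prove the characterization for all fibers and all bases, assuming only that the monodromy on the twisted homology of the fiber has unitary composition factors. For virtually unipotent bundles we also classify the invariants that satisfy all axioms except continuity. They form an infinite dimensional space, described by distributions on $\mathrm{Gal}(\Q^{ab}/\Q)$, so the continuity axiom cannot be dropped. As an application, Bismut-Lott torsion and Igusa-Klein torsion agree, up to normalization and a Miller-Morita-Mumford class, for all finite local systems with unipotent fiber homology.
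\end{abstract}

\tableofcontents

\section{Introduction}

Reidemeister torsion has been extended to families of smooth manifolds by Igusa and Klein \cite{I1}, by Bismut and Lott \cite{BL}, and by Dwyer, Weiss and Williams \cite{DWW}; see \cite{Go} for a survey. In order to compare such constructions, Igusa \cite{I3} singled out an additivity axiom and a transfer axiom. He showed that a characteristic class of unipotent bundles which satisfies both is a linear combination of the Igusa-Klein torsion $\tau^{IK}$ and a Miller-Morita-Mumford class $M$. This led to comparison theorems with trivial coefficients for smooth torsion \cite{BDKW} and for analytic torsion \cite{PZZ}.

Ohrt \cite{O1} carried the axioms over to bundles $F\to E\to B$ with a local system $\F$ of finite holonomy on $E$. Using the equivariant Hatcher construction of \cite{GIO}, he reached the same conclusion under three restrictions: $F$ is a simple space, $\pi_1B$ is finite, and the invariant satisfies a continuity axiom. The first version of \cite{O1} suggests that the last restriction might be superfluous. Later work has gone around these restrictions for particular invariants. Ohrt \cite{O2} compared smooth torsion with $\tau^{IK}$ by a direct method. Fu and Zhang \cite{FZ} compared analytic torsion with $\tau^{IK}$ for finite holonomy in $GL_m(\Q)$, by Artin induction from trivial coefficients.

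In this paper we remove the first restriction, relax the second to the range in which \cite{PZZ} define analytic torsion classes, and determine the role of the third. We consider three classes $\fF\subset\fU\subset\fH$ of pairs $(E,\F)$, with no condition on the fiber. In $\fF$ the group $\pi_1B$ is finite. In $\fU$ a subgroup of finite index acts unipotently on $H_*(F;\F)$. In $\fH$ the composition factors of the $\pi_1B$-module $H_*(F;\F)$ are unitary. For instance, $\fU$ contains every bundle with $H_*(F;\F)=0$, whatever its base. The axioms, without continuity, are recalled in section 2.

\begin{Theorem}[Main Theorem]\label{main}
Let $k\geq1$.
\begin{enumerate}
\item On each of $\fF$, $\fU$ and $\fH$, the continuous twisted torsion invariants of degree $2k$ are exactly the classes
$$\tau=a\tau^{IK}+bM,\qquad a,b\in\R.$$
They form a space of dimension two if $k$ is even and one if $k$ is odd.
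\item On $\fF$ and on $\fU$, the twisted torsion invariants of degree $2k$, continuous or not, are exactly the classes
$$\tau(E,\F)=\int_{\Zu}\tau^{IK}(E,\F^\sigma)\,d\mu(\sigma)+bM(E,\F).$$
Here $\F^\sigma$ is the Galois conjugate of $\F$, and $\mu$ is a real distribution on $\Zu=\mathrm{Gal}(\Q^{ab}/\Q)$ of parity $(-1)^k$. The invariant determines $\mu$, and also $b$ if $k$ is even.
\item An invariant on $\fH$ is determined by its restriction to $\fF$. On all three classes, every invariant of odd degree is zero.
\end{enumerate}
\end{Theorem}

On $\fH$, the symbol $\tau^{IK}$ denotes the extension of Igusa-Klein torsion given by the following comparison with the analytic torsion class $\tau^{BL}$.

\begin{Corollary}\label{comparison}
There are constants $a_k\neq0$ and $b_k$, depending only on $k$, such that
$$\tau^{BL}(E,\F)=a_k\tau^{IK}(E,\F)+b_kM(E,\F)\in H^{2k}(B;\R)$$
for all $(E,\F)$ in $\fU$ with closed fiber.
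\end{Corollary}

We do not decide whether the discontinuous invariants in (2) extend to $\fH$, and we do not treat local systems of infinite holonomy.

Section 3 describes the known invariants and the parameters $\mu$ and $b$. In section 4 we pass to fibers with boundary, and in section 5 we compute on circle and lens space bundles. In section 6 we form the difference of two invariants with the same parameters and show that it is a fiber homotopy invariant. Up to this point we follow the plan of Igusa and Ohrt, and we rely on \cite{GIO}.

The new argument is in section 7, where we show that the difference is zero. Like Igusa and Ohrt, we remove the homology of the fiber from the top down. Ohrt does so by attaching lens spaces. These only reach homology on which the covering group acts trivially, which is why he needs simple fibers. We attach families of free equivariant cells instead, and keep track of them in a Grothendieck group. The individual steps need not be smooth bundles. The smoothing criterion of \cite{DWW} and a theorem of Thomason \cite{Th} allow us to use them nevertheless. This settles the class $\fF$. For $\fU$ we also use the acyclicity of the plus construction, and for $\fH$ a vanishing theorem for the cohomology of cocompact lattices.

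\section{Axioms and Definitions}

\subsection{Preliminaries}

A \emph{bundle} is a smooth fiber bundle $F\to E\to B$ of compact manifolds, with $B$ connected and with orientable vertical tangent bundle $T^vE$. No orientation is chosen. The fiber may be disconnected and may have boundary, and corners are always rounded. We write $\dv E$ for the vertical boundary and $DE$ for the fiberwise double. We also use finite complexes as bases, since they are homotopy equivalent to compact manifolds. Nothing changes if one allows only closed bases, since $B$ is a retract of $\partial(B\times D^3)$, which has the same fundamental group.

For closed fibers, the transfer $\tr_B^E:H^*(E;\R)\to H^*(B;\R)$ is multiplication by the Euler class of $T^vE$ followed by fiber integration. It is zero if $\dim F$ is odd.

A \emph{local system} is always complex with finite holonomy. On a connected space it has the form $\F_V$, obtained from a map to $BG$, with $G$ finite, and a representation $V$ of $G$. We omit a local system from the notation when it arises by restriction or pull-back.

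From now on $\fD$ is one of the classes $\fF,\fU,\fH$ of the introduction, and its members are called \emph{admissible}. A representation is \emph{unipotent} if it has a filtration with trivial quotients, and \emph{unitary} if it preserves a positive definite hermitian form. An irreducible representation that is unipotent on a subgroup of finite index has finite image, by Clifford's theorem. Hence $\fU\subset\fH$.

The representations allowed in $\fU$ and in $\fH$ are closed under subquotients, extensions, duals and complex conjugation. By Poincar\'e duality, $\dv E$ is therefore admissible if $E$ is. By the Mayer-Vietoris sequence, if three terms of a fiberwise homotopy push-out are admissible, then so is the fourth. Linear disk and sphere bundles over an admissible $E$ are admissible as well. We use these facts without further comment.

For a complex vector bundle $\xi$, the group $C_n$ of $n$-th roots of unity acts freely on the sphere bundle $S(\xi)$. For $\zeta\in C_n$, let $\F_\zeta$ be the rank one local system on $S(\xi)/C_n$ on which $e^{2\pi i/n}$ acts by $\zeta$. We write $\lambda$ for the Hopf line bundle over a complex projective space of large dimension, and $ch_{2k}$ for the Chern character in degree $2k$.

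\subsection{Higher Twisted Torsion Invariants}

\begin{Definition}
A \emph{twisted torsion invariant} of degree $q\geq1$ on $\fD$ assigns to each isomorphism class of admissible pairs $(E,\F)$ with closed fiber a class $\tau(E,\F)\in H^q(B;\R)$, subject to the five axioms below. Each axiom is required when all bundles in it are admissible.
\end{Definition}

\begin{Axiom}[naturality]\label{nat}
$\tau(g^*E,g^*\F)=g^*\tau(E,\F)$ for $g:B'\to B$.
\end{Axiom}

\begin{Axiom}[geometric additivity]\label{add}
If $E$ is the union of bundles $E_1$ and $E_2$ along their common vertical boundary, then $\tau(E)=\frac12\tau(DE_1)+\frac12\tau(DE_2)$.
\end{Axiom}

Oriented Grassmannians are simply connected. So the torsion of their tautological sphere bundles, with trivial coefficients, defines a characteristic class $s(\xi)$ of oriented vector bundles $\xi$ over any base.

\begin{Axiom}[geometric transfer]\label{transfer}
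For an oriented vector bundle $\xi$ of rank $m+1$ over $E$, the sphere bundle $S(\xi)$, viewed as a bundle over $B$, satisfies
$$\tau(S(\xi),\F)=\chi(S^m)\,\tau(E,\F)+\rk\F\cdot\tr_B^E(s(\xi)).$$
\end{Axiom}

\begin{Axiom}[additivity for coefficients]\label{cadd}
$\tau(E,\F_1\oplus\F_2)=\tau(E,\F_1)+\tau(E,\F_2)$.
\end{Axiom}

\begin{Axiom}[transfer for coefficients]\label{ctransfer}
$\tau(\widetilde E,\F)=\tau(E,\pi_*\F)$ for a finite covering $\pi:\widetilde E\to E$.
\end{Axiom}

\begin{Remark}
In \cite{O1} the class to be transferred in Axiom \ref{transfer} is the torsion of $(S(\xi)\to E,\F)$. Whenever this pair is admissible, its torsion is $\rk\F\cdot s(\xi)$, as one sees on a finite cover of $E$ that trivializes $\F$. Our wording also makes sense when $\fD=\fF$ and $\pi_1E$ is infinite.
\end{Remark}

\begin{Remark}
We allow the common boundary in Axiom \ref{add} to be empty. That case amounts to additivity under disjoint union, and it follows from the rest. Indeed, let $t_{ij}$ be the torsion of $i$ copies of $E_1\times S^2$ together with $j$ copies of $E_2\times S^2$. The axioms for coefficients give $t_{2i,2j}=2t_{ij}$. Cutting along equators gives $2t_{11}=t_{21}+t_{01}$ and $2t_{21}=t_{22}+t_{20}$. Hence $t_{11}=t_{10}+t_{01}$, and Axiom \ref{transfer} removes the factor $S^2$.
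\end{Remark}

We will see in Lemma \ref{kubert} that an invariant of degree $2k$ determines a real function $f_\tau$ on the roots of unity by
\begin{equation}\label{f}
\tau(S(\lambda)/C_n,\F_\zeta)=-n^kf_\tau(\zeta)\,ch_{2k}(\lambda).
\end{equation}

\begin{Definition}
The invariant $\tau$ is \emph{continuous} if $f_\tau$ is the restriction of a continuous function on the unit circle.
\end{Definition}

This is the continuity axiom of \cite{O1}, in the form to which Milnor's theorem \cite{Mi} applies; compare \cite[\S2.3]{GIO}. We do not impose the triviality axiom of \cite{O1}, which will turn out to be a consequence.

\section{Statement}

\subsection{Examples of Twisted Higher Torsion Invariants}

The first example is the Miller-Morita-Mumford class
$$M(E,\F)=\rk\F\cdot\tr_B^E\bigl(\tfrac{k!}2\,ch_{2k}(T^vE\otimes\C)\bigr).$$
It satisfies the axioms on all bundles \cite{I3,O1}. It vanishes if $k$ or $\dim F$ is odd, so $f_M=0$. For even $k$ we have $M(S(\lambda\oplus\R))=2\cdot k!\,ch_{2k}(\lambda)$.

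To describe the second example, we list four properties that a rule $\tau$ on bundles with boundary may have.
\begin{itemize}
\item[(P1)] Naturality.
\item[(P2)] If $E_1$ and $E_2$ meet along a possibly empty codimension zero subbundle $E_0$ of their vertical boundaries, then $\tau(E_1\cup E_2)=\tau(E_1)+\tau(E_2)-\tau(E_0)$.
\item[(P3)] $\tau(D(\xi))=\tau(E)$ for the disk bundle of an oriented vector bundle $\xi$ over $E$.
\item[(P4)] Additivity and transfer for coefficients.
\end{itemize}
We put $\Li_{k+1}(z)=\sum_{l\geq1}z^l/l^{k+1}$ and $L_{k+1}=\mathrm{Re}(i^{-k}\Li_{k+1})$.

\begin{Theorem}[Igusa]\label{IK}
The class $\tau^{IK}(E,\F)\in H^{2k}(B;\R)$ is defined whenever $H_*(F;\F)$ is unipotent. It satisfies (P1)--(P4), and
$$\tau^{IK}(S(\xi)/C_n,\F_\zeta)=-n^kL_{k+1}(\zeta)\,ch_{2k}(\xi).$$
On $\fF$ it is a twisted torsion invariant.
\end{Theorem}

See \cite{I1}, \cite[\S\S2--3]{I2} and the summaries in \cite[\S2]{GIO} and \cite[\S3]{O1}. If $H_*(F;\F)$ becomes unipotent on a finite Galois cover of $B$, then the class on that cover is invariant under deck transformations and descends uniquely to $B$. In this way $\tau^{IK}$ is defined on $\fU$, and it keeps the listed properties.

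\begin{Theorem}[Bismut-Lott, Puchol-Zhang-Zhu]\label{BL}
The analytic torsion class $\tau^{BL}$ of degree $2k$ is a twisted torsion invariant on $\fH$. There is a constant $a_k\neq0$ with $f_{\tau^{BL}}(\zeta)=a_kL_{k+1}(\zeta)$ for $\zeta\neq1$.
\end{Theorem}

The class is constructed on $\fH$, and the axioms are verified, in \cite[\S2]{PZZ}. The formula for circle bundles is \cite[Corollary 4.14]{BL}. We need Theorem \ref{BL} only for Corollary \ref{comparison} and for the existence of invariants outside $\fF$.

\subsection{The Space of Twisted Torsion Invariants}

An element $\sigma\in\Zu$ acts on the roots of unity by $\zeta\mapsto\zeta^\sigma$. Extend it to an automorphism of $\C$ and apply it to the transition matrices of $\F$. This gives a local system $\F^\sigma$. Its isomorphism class depends only on $\sigma$ modulo $N$, where $N$ is any multiple of the exponent of the holonomy. The operation commutes with pull-back, direct sum and $\pi_*$, and it preserves $\fF$ and $\fU$.

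A \emph{distribution} $\mu$ is a family of functions $\mu_N:(\Z/N)^\times\to\R$ such that, for $N\mid N'$, the function $\mu_N$ is obtained from $\mu_{N'}$ by summing over fibers. It has \emph{parity} $(-1)^k$ if $\mu_N(-\sigma)=(-1)^k\mu_N(\sigma)$. The integral in the Main Theorem is the finite sum
$$\tau^\mu(E,\F)=\sum_{\sigma\in(\Z/N)^\times}\mu_N(\sigma)\,\tau^{IK}(E,\F^\sigma),$$
with $N$ as above. Each instance of an axiom is a linear equation involving finitely many local systems. Hence $\tau^\mu$ is an invariant on $\fF$ or $\fU$ if $\tau^{IK}$ is one there.

The parameters of an invariant $\tau$ of degree $2k$ are determined by
\begin{equation}\label{parameters}
f_\tau(\zeta)=\int L_{k+1}(\zeta^\sigma)\,d\mu(\sigma),\qquad
s(\lambda)+s(\lambda\oplus\R)=2b\cdot k!\,ch_{2k}(\lambda).
\end{equation}
If $k$ is odd, then $b=0$. Indeed, replacing $\lambda$ by $\bar\lambda$ does not change the two sphere bundles, but it changes the sign of $ch_{2k}$.

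\section{Extension of Higher Twisted Torsion}

This section consists of formal consequences of the axioms, due to Igusa \cite{I3} and adapted to local systems in \cite{O1}. We include the proofs because our classes of bundles are different.

\subsection{Bundles with Vertical Boundary}

For an admissible bundle with boundary we put
$$\tau(E)=\tfrac12\tau(DE)+\tfrac12\tau(\dv E).$$
This agrees with the given class on closed fibers, and it clearly satisfies (P1) and (P4).

\begin{Lemma}\label{gluing}
The extended invariant satisfies (P2).
\end{Lemma}

\begin{proof}
Let $E=E_1\cup E_2$. Write $\dv E_i=E_0\cup E_i'$, and let $Y_i$ be the union of two copies of $E_i$ along $E_i'$. Then $\dv E=E_1'\cup E_2'$, $DE=Y_1\cup Y_2$ and $DE_i=Y_i\cup(E_0\times I)$. Expanding by Axiom \ref{add} gives
\begin{align*}
\tau(\dv E_1)+\tau(\dv E_2)&=\tau(\dv E)+\tau(DE_0),\\
\tau(DE_1)+\tau(DE_2)&=\tau(DE)+\tau(D(E_0\times I)).
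\end{align*}
Since $D(E_0\times I)=(E_0\times S^1)\cup(\dv E_0\times D^2)$, Axioms \ref{add} and \ref{transfer} show that the last term is
$$\tfrac12\tau(DE_0\times S^1)+\tfrac12\tau(\dv E_0\times S^2)=\tau(\dv E_0).$$
Half the sum of the two equations is (P2).
\end{proof}

\subsection{Stable Invariants}

Put $d(\xi)=\frac12(s(\xi)+s(\xi\oplus\R))$. This is the torsion of $D(\xi)$ over the base of $\xi$, whenever that bundle is admissible. We call $\tau$ \emph{stable} if $d(\lambda)=0$. In degree $2k$ the invariant $\tau-bM$ is stable, by \eqref{parameters}. In odd degree every invariant is stable.

\begin{Lemma}\label{stable}
A stable invariant satisfies (P3).
\end{Lemma}

\begin{proof}
Suppose first that $d(\xi)=0$. If $E$ has closed fiber, half the sum of Axiom \ref{transfer} for $\xi$ and for $\xi\oplus\R$ gives $\tau(D(\xi))=\tau(E)$. In general, apply this to $\dv E$ and to the pull-back of $\xi$ to $DE$. Lemma \ref{gluing} then gives
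$$2\tau(D(\xi))=\tau(DE)+\tau(\dv E)=2\tau(E).$$
It remains to show that $d=0$. By the splitting principle we may assume that the base is simply connected and that $\xi$ is a sum of complex line bundles and at most one trivial real line. On each summand $d$ vanishes. So $D(\xi)$ is obtained from the base by repeatedly forming disk bundles to which the first case applies, and its torsion is zero.
\end{proof}

\section{Calculations for Higher Twisted Torsion}

\subsection{Twisted Torsion for $S^1$-Bundles}

Let $\tau$ have degree $2k$. The next lemma is taken from \cite[\S5.2]{O1}, where it is credited to Igusa.

\begin{Lemma}\label{kubert}
The number $f_\tau(\zeta)$ in \eqref{f} does not depend on $n$. The function $f=f_\tau$ satisfies
\begin{equation}\label{Kub}
f(\zeta^m)=m^k\sum_{\omega^m=1}f(\omega\zeta)\quad(m\geq1),\qquad f(\bar\zeta)=(-1)^kf(\zeta).
\end{equation}
\end{Lemma}

\begin{proof}
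For $\zeta\in C_n$ we have $(S(\lambda)/C_{nm},\F_\zeta)\cong(S(\lambda^{\otimes m})/C_n,\F_\zeta)$, and $ch_{2k}(\lambda^{\otimes m})=m^kch_{2k}(\lambda)$. Naturality gives the first claim. For $\zeta\in C_{nm}$, the covering $S(\lambda)/C_n\to S(\lambda)/C_{nm}$ pushes $\F_{\zeta^m}$ forward to $\bigoplus_{\omega^m=1}\F_{\omega\zeta}$. This gives the first identity. The second follows from $(S(\bar\lambda)/C_n,\F_\zeta)\cong(S(\lambda)/C_n,\F_{\bar\zeta})$.
\end{proof}

The case $m=2$, $\zeta=1$ expresses $f(1)$ through $f(-1)$. So the formula in Theorem \ref{BL} also holds for $\zeta=1$.

We now solve \eqref{Kub}. The dimension count in the following proof goes back to Kubert \cite{Kb} and Milnor \cite{Mi}, and the continuous case is Milnor's.

\begin{Proposition}\label{solutions}
Every real solution of \eqref{Kub} has the form $f(\zeta)=\int L_{k+1}(\zeta^\sigma)\,d\mu(\sigma)$ for a unique distribution $\mu$ of parity $(-1)^k$. It extends continuously to the circle if and only if it is a multiple of $L_{k+1}$.
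\end{Proposition}

\begin{proof}
Fix $N$, and let $\mathcal K_N$ be the space of functions $f:C_N\to\C$ that satisfy the first identity of \eqref{Kub} for all primes $m=p$ dividing $N$. Writing $f(\zeta)=\sum_{j\in\Z/N}c(j)\zeta^j$, this identity becomes
$$p^{k+1}c(j)=\sum_{pi=j}c(i)\qquad\text{for } j\in p\Z/N.$$
The sum has $p$ terms. If $c$ vanishes on the units, it follows that $\max|c|\leq2^{-k}\max|c|$, so $c=0$. Hence $\dim\mathcal K_N\leq|(\Z/N)^\times|$.

For $\sigma\in(\Z/N)^\times$, the function $\Li_{k+1}(\zeta^\sigma)$ lies in $\mathcal K_N$. Its coefficient at $j=\sigma$ is at least $1$. Its other coefficients are positive, with sum at most $\sum_{l\geq2}l^{-2}<1$. The matrix of coefficients at the units is thus strictly diagonally dominant, and these functions form a basis of $\mathcal K_N$.

So a solution $f$ has a unique expansion $f(\zeta)=\sum_\sigma\mu_N(\sigma)\,i^{-k}\Li_{k+1}(\zeta^\sigma)$ on $C_N$. By uniqueness, the $\mu_N$ are compatible, and the second identity of \eqref{Kub} says that they have parity $(-1)^k$. For coefficients of this parity the sum equals $\sum_\sigma\mu_N(\sigma)L_{k+1}(\zeta^\sigma)$. Since $f$ is real, uniqueness shows that $\mu$ is real.

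If $f$ extends continuously, then \eqref{Kub} holds on the whole circle, and the Fourier coefficients satisfy $\hat f(l)=m^{k+1}\hat f(ml)$. So $\hat f(0)=0$ and $\hat f(\pm m)=m^{-k-1}\hat f(\pm1)$. By parity, $f$ is a multiple of $L_{k+1}$. The converse is clear.
\end{proof}

\subsection{Lens Space Bundles}

\begin{Lemma}\label{lens}
For a stable invariant of degree $2k$ we have
$$\tau(S(\xi)/C_n,\F_\zeta)=-n^kf_\tau(\zeta)\,ch_{2k}(\xi).$$
For an invariant of odd degree the left side is zero.
\end{Lemma}

\begin{proof}
The second claim holds because complex Grassmannians have no odd cohomology. For the first we use the splitting principle and induction on the rank. Let $\xi=\xi'\oplus\eta$ with $\eta$ a line bundle. Then $S(\xi)/C_n$ is the union of $(S(\xi')\times_BD(\eta))/C_n$ and $(D(\xi')\times_BS(\eta))/C_n$. These are oriented linear disk bundles over $S(\xi')/C_n$ and $S(\eta)/C_n$. Their intersection is a linear circle bundle over $S(\xi')/C_n$. It has zero torsion by Axiom \ref{transfer}, since $\chi(S^1)=0$ and the fiber of $S(\xi')/C_n$ has odd dimension. Now apply (P2) and (P3).
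\end{proof}

\section{The Difference Torsion}

\subsection{Reduction of the Main Theorem}

\begin{Definition}
A \emph{difference torsion} on $\fD$ is a rule $\delta(E,\F)\in H^q(B;\R)$, with $q\geq1$, defined on all admissible bundles with or without boundary. It is required to satisfy (P1)--(P4) and to vanish on all admissible lens space bundles $(S(\xi)/C_n,\F_\zeta)$.
\end{Definition}

\begin{Theorem}\label{vanishing}
Every difference torsion is zero.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{comparison}, assuming Theorem \ref{vanishing}]
If two invariants have the same $f_\tau$ and $b$, their difference is a difference torsion, by Lemmas \ref{gluing}, \ref{stable} and \ref{lens}. So they are equal. An invariant of odd degree is itself a difference torsion. Since $f_\tau$ and $b$ are computed in $\fF$, this proves (3).

Choose $b_k$ so that $T=a_k^{-1}(\tau^{BL}-b_kM)$ is stable. This is an invariant on $\fH$ with $f_T=L_{k+1}$. By Theorem \ref{IK} and the same three lemmas, $T-\tau^{IK}$ is a difference torsion on $\fU$, and hence zero. This proves Corollary \ref{comparison}. It also shows that $\tau^{IK}$ is an invariant on $\fU$ and that $T$ extends it to $\fH$.

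The invariant $\tau^\mu+bM$ has the parameters $\mu$ and $b$ in the sense of \eqref{parameters}. Statements (1) and (2) now follow from Proposition \ref{solutions}.
\end{proof}

\begin{Remark}
For $\sigma\neq\pm1$, the invariant $\tau^{IK}(E,\F^\sigma)$ is not a linear combination of $\tau^{IK}$ and $M$, by the uniqueness of $\mu$. For odd $k$, every distribution of parity $(-1)^k$ has total mass zero, so $\tau^\mu$ vanishes for trivial coefficients. Thus the triviality axiom of \cite{O1} follows from the other axioms, and the continuity axiom does not.
\end{Remark}

For the rest of the paper we fix a difference torsion $\delta$. By naturality it vanishes on $B\times L$ for local systems pulled back from $L$.

\subsection{Bundles of $h$-Cobordisms}

For an admissible bundle $W$ of $h$-cobordisms on $\partial_0W$, put $\delta(W,\partial_0)=\delta(W)-\delta(\partial_0W)$.

Let $g:\partial_0W\to E$ be a fiberwise map to an admissible bundle, compatible with the local systems. For large $m$, deform $g$ to an embedding into the interior of $E\times D^m$, and extend its normal bundle $\nu$ over $W$. Attach $D(\nu)$ to the top of $E\times D^m\times I$ along $D(\nu)|\partial_0W$. The result is a bundle $g_*W$ of $h$-cobordisms on $E\times D^m$, the \emph{push-forward} of $W$. By (P2) and (P3),
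\begin{equation}\label{push}
\delta(g_*W,\partial_0)=\delta(W,\partial_0).
\end{equation}

Push-forward makes the stable $h$-cobordism space $\Hs$ a functor \cite[\S1]{GIO}. Elements of $[B,\Hs(BC_n)]$ are represented by bundles of $h$-cobordisms on $B\times(S^{2N-1}/C_n)\times D^m$, up to push-forward to larger $N$ and $m$. They are added by juxtaposition. We use the following result.

\begin{Theorem}[Goodwillie-Igusa-Ohrt \cite{GIO}]\label{hatcher}
The group $\pi_j\Hs(BC_n)$ is finite for odd $j$. For even $j>0$ it is rationally spanned by push-forwards, along maps of lens spaces, of bundles $W$ of the following kind. Take a complex vector bundle $\xi$ over $S^j$ with a $C_n$-equivariant fiber homotopy trivialization of $S(\xi)$. Use it to embed $S(\xi)/C_n$ in $S^j\times(S^{2N-1}/C_n)\times D^m$. Then $W$ is the closed complement of a tubular neighborhood, and $\partial_0W$ is the boundary of that neighborhood.
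\end{Theorem}

\begin{Lemma}\label{hcob}
We have $\delta(W,\partial_0)=0$ for every admissible bundle of $h$-cobordisms.
\end{Lemma}

\begin{proof}
Fix $\zeta\in C_n$. By \eqref{push} and (P2), the rule $W\mapsto\delta(W,\partial_0,\F_\zeta)$ is a natural homomorphism $[B,\Hs(BC_n)]\to H^q(B;\R)$. We show first that it is zero.

Let $Y$ be the universal cover of the identity component of $\Hs(BC_n)$. Up to homotopy, $Y$ is a filtered union of simply connected finite complexes. So the homomorphism defines a class $t\in H^q(Y;\R)$, and additivity says that $t$ is primitive. For a bundle $W$ as in Theorem \ref{hatcher} and any $\zeta'\in C_n$, properties (P2) and (P3) give
$$\delta(W,\partial_0,\F_{\zeta'})=-\delta(S(\xi)/C_n,\F_{\zeta'})=0.$$
Hence $t$ vanishes on $\pi_qY$. The rational homology of the infinite loop space $Y$ is generated as an algebra by spherical classes, so $t=0$. A general map $B\to\Hs(BC_n)$ lifts to $Y$ after adding a constant and passing to a finite cover of $B$. This proves that the homomorphism is zero.

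Now let $W$ be arbitrary. We may assume that it is connected, with local system $\F_V$ for a group $G$. The map $\partial_0W\to BG$ factors up to homotopy through a compact orientable manifold $L$. By \eqref{push} we may assume that $\partial_0W=B\times L$, with the local system pulled back from $L$. Then $W$ is admissible for every representation of $G$. By Artin's theorem, a multiple of $V$ is an integral combination of representations induced from characters of cyclic subgroups. By (P4) we may therefore replace $L$ by a finite cover and assume that the local system has rank one. It is then pulled back from some $\F_\zeta$ on a lens space. A second application of \eqref{push} reduces to the case already treated.
\end{proof}

\subsection{Fiber Homotopy Invariance}

\begin{Proposition}\label{fhi}
If $g:E_0\to E_1$ is a fiber homotopy equivalence of admissible bundles, then $\delta(E_0,g^*\F)=\delta(E_1,\F)$.
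\end{Proposition}

\begin{proof}
Deform $g$ to a fiberwise embedding into the interior of $E_1\times D^m$, with $m\geq3$ and codimension at least three. Let $W$ be the closed complement of a tubular neighborhood. By general position, both ends of $W$ induce isomorphisms on the fundamental groups of the fibers. By excision and duality, $W$ is a bundle of $h$-cobordisms. Now (P2) and (P3) give $\delta(E_1)=\delta(E_0)+\delta(W,\partial_0)$, and Lemma \ref{hcob} applies.
\end{proof}

Call a fibration \emph{smoothable} if it is fiber homotopy equivalent to a smooth bundle of compact manifolds. Passing to the normal disk bundle of an embedding in $B\times\R^N$, we can always arrange that the vertical tangent bundle is trivial. By Proposition \ref{fhi}, $\delta$ is defined on admissible smoothable fibrations.

\begin{Lemma}\label{pushout}
Let $Z$ be a fiberwise homotopy push-out of smoothable fibrations $Z_1\leftarrow Z_0\to Z_2$. Then $Z$ is smoothable. For a local system on $Z$ that makes the $Z_i$ admissible,
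$$\delta(Z)=\delta(Z_1)+\delta(Z_2)-\delta(Z_0).$$
\end{Lemma}

\begin{proof}
Choose smooth models $E_i$ with trivial vertical tangent bundles of the same rank. For large $m$, the two maps are represented by orientation preserving codimension zero embeddings $E_0\times D^m\to E_i\times D^m$. Then
$$(E_1\times D^m\times[0,1])\cup(E_0\times D^m\times[1,2])\cup(E_2\times D^m\times[2,3])$$
is a smooth model for $Z$, and (P2) and (P3) give the formula.
\end{proof}

\section{Triviality of the Difference Torsion}

We now prove Theorem \ref{vanishing}. By (P2) and (P4) it is enough to fix a finite group $G$ and an irreducible representation $V$, and to treat bundles with a map to $BG$ and local system $\F_V$. If $\fD=\fF$, all bases are understood to have finite fundamental group.

\subsection{Families of Spectra}

Let $\cC$ be the stable $\infty$-category of finite cell modules over the spherical group ring $\Sph[G]$. Its $K$-theory is Waldhausen's $A(BG)$, with $\pi_0=\Z$. A \emph{family} over $B$ is a functor $X:B\to\cC$. It is \emph{constant} if it is pulled back from a point. It is \emph{admissible} if $H_*(X_b;\Q)\otimes_{\Q G}V$ satisfies the condition that defines $\fD$. The admissible families form a triangulated category $\cT_B$.

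A fibration $Z\to B$ with homotopy finite fibers and a map to $BG$ gives a family $C(Z)$, with fibers $\Sigma^\infty_+\widetilde Z_b$. Here $\widetilde Z\to Z$ is the induced $G$-covering.

A family $X$ gives a map $B\to A(BG)$. Subtracting its value at a point, we get a class $\kappa(X)\in[B,A(BG)_0]$, where the subscript denotes the identity component. This defines a homomorphism on $K_0(\cT_B)$. Put
$$N_B=\{x\in K_0(\cT_B):\ \kappa(x)\text{ has finite order}\}.$$
Recall that $[B,A(BG)_0]\otimes\Q=\bigoplus_{j>0}H^j(B;\pi_jA(BG)\otimes\Q)$ for a finite complex $B$.

We use three known results.
\begin{itemize}
\item[(K1)] A fibration $Z\to B$ with homotopy finite fibers is smoothable if and only if its $A$-theory Euler characteristic, a section of the fibration with fibers $A(Z_b)$, lifts up to homotopy to the fibration with fibers $Q(Z_{b+})$ \cite[\S8 and Part III]{DWW}. The image of this section in $A(BG)$ is the map given by $C(Z)$.
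\item[(K2)] The functor $A$ preserves $c$-connected maps for $c\geq2$. The linearization $A(BG)\to K(\Z G)$ is a rational isomorphism on $\pi_j$ for $j>0$ \cite{W1,W2}. The map $K_j(\Z G)\to K_j(\Q G)$ has finite kernel for $j>0$ \cite{Ku}.
\item[(K3)] Let $\mathcal D$ be a strictly full triangulated subcategory of an essentially small triangulated category $\cT$. If every object of $\cT$ is a summand of an object of $\mathcal D$, then $K_0(\mathcal D)\to K_0(\cT)$ is injective \cite[\S2]{Th}.
\end{itemize}

\begin{Proposition}\label{K0}
There is a homomorphism $\delta:N_B\to H^q(B;\R)$, natural in $B$, such that every admissible bundle $E$ satisfies $[C(E)]\in N_B$ and $\delta[C(E)]=\delta(E,\F_V)$.
\end{Proposition}

\begin{proof}
Let $L$ run through the skeleta of a model of $BG$ of finite type, and let $\mathcal R(L)$ be the $\infty$-category of finite retractive spaces over $L$. The functors $Y\mapsto\Sigma^\infty(\widetilde Y/\widetilde L)$ exhibit $\cC$ as the filtered colimit of the $\mathcal R(L)$ under enlargement of $L$ and suspension over $L$. Since $B$ and $B\times\Delta^1$ are finite, families and maps of families lift to some stage of this colimit, uniquely up to passing to a later stage.

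Thus every family $X$ has a \emph{model}. This is a fibration $Y\to B$ with homotopy finite fibers, which contains $B\times L$ as a retract and represents $\Sigma^jX$ for some $j$. We have $C(Y)\simeq\Sigma^jX\oplus C(B\times L)$. At a sufficiently late stage, the maps $Y_b\to BG$ are $(\dim B+2)$-connected. By (K2), the lifting problem in (K1) can then be solved if the map $B\to A(BG)$ lifts to $Q(BG_+)$. If $\kappa(X)=0$, that map is homotopic to a constant, so it lifts and $Y$ is smoothable.

Let $\mathcal D_B\subset\cT_B$ consist of the families with $\kappa(X)=0$. For such a family choose a smoothable model and put $\delta(X)=(-1)^j\delta(Y)$. Enlarging $L$ to $L'$ replaces $Y$ by $Y\cup_{B\times L}(B\times L')$. Suspending replaces it by $(B\times L)\cup_Y(B\times L)$. By Lemma \ref{pushout}, the first operation preserves $\delta(Y)$ and the second changes its sign. So $\delta(X)$ is well defined, and it is natural in $B$. A cofiber sequence in $\mathcal D_B$ is modeled by a map $Y'\to Y$ and the push-out $(B\times L)\cup_{Y'}Y$. So Lemma \ref{pushout} also shows that $\delta$ defines a homomorphism on $K_0(\mathcal D_B)$.

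For every $X\in\cT_B$, the family $X\oplus\Sigma X$ lies in $\mathcal D_B$, and every element of $K_0(\cT_B)$ is the class of an object. Hence (K3) identifies $K_0(\mathcal D_B)$ with the kernel of $\kappa$. We extend $\delta$ to $N_B$ by $\delta(x)=\frac1m\delta(mx)$, where $m\kappa(x)=0$.

If $E$ is a smooth bundle, then $\kappa(C(E))$ comes from the finite group $[B,Q(BG_+)_0]$, by (K1). So a disjoint union $E'$ of $m$ copies of $E$ has $\kappa(C(E'))=0$ for some $m$. A model for $C(E')$ is $E'\sqcup(B\times L)$, and its difference torsion is $m\delta(E)$.
\end{proof}

It remains to show that $\delta$ is zero on $N_B$. By naturality it is zero on classes of constant families, which we call \emph{constant classes}.

\subsection{Reducing the Homology of the Fiber}

A map $\widehat B\to B$ is a \emph{quasi-covering} if its homotopy fibers are nonempty, have finitely many components, and have finite homotopy groups in all degrees. Quasi-coverings are closed under pull-back and composition. Each one factors as a map with connected, rationally acyclic fibers followed by a finite covering. In particular it is onto in rational homology.

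If $B$ is a connected finite complex, we can therefore choose a connected finite complex $B'\to\widehat B$ such that $B'\to B$ is onto in rational homology. If $\pi_1B$ is finite, then so are the fundamental groups of $\widehat B$, and we can take $B'$ simply connected. A \emph{change of base} is a finite sequence of such replacements of $B$ by $B'$. It is injective on real cohomology, so it is harmless when we want to prove that a class vanishes.

The rationalization $X_\Q$ of a family is a family of complexes of $\Q G$-modules. Over a finite complex, the mapping spectrum from $X$ to $X'$ is a finite limit of fibers of $X'$. Hence
\begin{equation}\label{maps}
[X,X']\otimes\Q=[X_\Q,X'_\Q].
\end{equation}

\begin{Lemma}\label{rational}
Let $X,X'\in\cT_B$. Suppose that $X_\Q\oplus W\simeq X'_\Q\oplus W'$, where $W$ and $W'$ are constant families of perfect complexes. Then $[X]-[X']$ is a constant class after a change of base.
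\end{Lemma}

\begin{proof}
Restriction to a point $b$ gives $X_{b,\Q}\oplus W\simeq X'_{b,\Q}\oplus W'$. Since $\Q G$ is semisimple, $W\oplus W'$ is a summand of $Z_\Q$ for some constant finite sum $Z$ of shifts of $\Sph[G]$. Then $X\oplus X'_b\oplus Z$ and $X'\oplus X_b\oplus Z$ are rationally equivalent. So we may assume that $W=W'=0$.

By \eqref{maps} there is a map $X\to X'$ whose cofiber $T$ is rationally trivial. The homotopy groups of $\End(T_b)$ are finitely generated and torsion, hence finite. So $*\to B\Aut(T_b)$ is a quasi-covering, and $T$ becomes constant on its pull-back to $B$.
\end{proof}

A local system $U$ of finitely generated $\Q G$-modules is \emph{integral} if its monodromy preserves a lattice. A \emph{free realization} of $U$ is a family $P$ with fibers $\Sph[G]^r$ such that $P_\Q$ is the sum of $U$ and a constant module.

\begin{Lemma}\label{realize}
An integral local system over a connected space has a free realization over a quasi-covering.
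\end{Lemma}

\begin{proof}
After adding a constant module, the fiber is $(\Q G)^r$. The lattice $(\Z G)^r$ is commensurable with an invariant lattice, so it has a finite orbit under the monodromy. On a finite cover, the local system therefore comes from $BGL_r(\Z G)$. Finally, $B\Aut(\Sph[G]^r)\to BGL_r(\Z G)$ is a quasi-covering with connected fibers, because the positive stable stems are finite.
\end{proof}

Write $\Q G=R\times R'$, where $R$ is the simple factor that acts nontrivially on $V$.

\begin{Proposition}\label{devissage}
Let $X\in\cT_B$. After a change of base, $[X]$ is the sum of a constant class and finitely many terms $\pm[P_i]$. Here $P_i\in\cT_B$ is a free realization of an integral local system $U_i$ of one of two types:
\begin{enumerate}
\item $U_i$ consists of $R$-modules, and $U_i\otimes_RV$ is unitary;
\item $U_i$ consists of $R'$-modules.
\end{enumerate}
If $\fD=\fU$, no terms of the first type are needed. If $\fD=\fF$, no terms of either type are needed.
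\end{Proposition}

\begin{proof}
Suppose that $X_\Q\simeq Y\oplus W$ with $W$ constant. We use induction on the total dimension of the homology of a fiber of $Y$. If $Y=0$, Lemma \ref{rational} applies.

Otherwise let $m$ be the top degree in which $Y$ has homology, and let $U$ be a simple local subsystem of $H_m(Y)$. It is integral, since it lies in $H_m(X;\Q)$. Being simple, it consists of $R$-modules or of $R'$-modules. In the first case $U\otimes_RV$ is semisimple, because $U\otimes_\Q\C$ is. It is a subrepresentation of $H_m(X;\Q)\otimes_{\Q G}V$, so it is unitary.

After a change of base, $U$ has a free realization $P$, say $P_\Q=U\oplus U'$ with $U'$ constant. The family $P$ is admissible. Since $m$ is the top degree, truncation gives a map $\Sigma^mU\to Y$ that induces the inclusion on $H_m$. By \eqref{maps}, a nonzero multiple of the composite
$$\Sigma^mP_\Q\to\Sigma^mU\to Y\to X_\Q$$
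comes from a map $\Sigma^mP\to X$. Its cofiber $X'$ satisfies
$$X'_\Q\simeq\mathrm{cone}(\Sigma^mU\to Y)\oplus W\oplus\Sigma^{m+1}U'.$$
The last two summands are constant, and the first has smaller homology than $Y$. Since $[X]=[X']+(-1)^m[P]$, the induction is complete.

If $\fD=\fU$ and $U$ is of the first type, then the semisimple representation $U\otimes_RV$ has finite image. So does $U$, because the simple algebra $\End_R(U_b)$ acts faithfully on $U_b\otimes_RV$. If $\fD=\fF$, then every $U$ has finite monodromy. In these cases $U$ is constant on a finite cover, and $[P]$ becomes a constant class by Lemma \ref{rational}.
\end{proof}

This proves Theorem \ref{vanishing} for $\fF$. From now on $\fD$ is $\fU$ or $\fH$, so every connected finite complex is allowed as a base. Real cohomology is the inverse limit of the real cohomology of finite subcomplexes. Hence $\delta(x)$ is also defined for a difference $x$ of families over an infinite complex, provided that $x$ lies in $N_B$ for each finite complex $B$ mapping to it.

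\subsection{Unitary Monodromy}

In this subsection $\fD=\fH$. We use the following vanishing theorem of Matsushima type \cite[Chapter VII, \S4]{BW}. Let $\Gamma$ be an irreducible cocompact lattice in a connected semisimple Lie group with finite center and no compact factors. Then, in degrees below the real rank, $H^*(\Gamma;\R)$ is represented by invariant forms on the symmetric space.

\begin{Lemma}\label{unitary}
Let $P$ be a free realization of an integral local system $U$ of the first type. Then $[P]\in N_B$ and $\delta[P]=0$.
\end{Lemma}

\begin{proof}
We will show that a multiple of $U$ is pulled back from an arithmetic group along a map that is trivial on cohomology in a range.

Choose a non-real cyclotomic field $\K$ over which $V$ has a form $V_\K$, and let $\K^+$ be its real subfield. Let $S$ be the nonempty set of places of $\K^+$ that lie under an embedding $v:\K\to\C$ with $V_\K\otimes_v\C\cong V$. The local system $U_\K=U\otimes_RV_\K$ preserves a lattice, and it is unitary at the places in $S$. Let $r$ be its rank. The invariant hermitian forms on $U_\K$ form a $\K^+$-vector space. By weak approximation, one of them, say $h$, is positive definite at all places in $S$.

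Choose $c\in\K^+$ positive at the places in $S$ and negative at all other real places. Choose $p>\max(r,q,\dim B)$, and consider the form
$$h'=h\oplus ch\oplus\langle1,c\rangle^{\oplus(p-r)}$$
on $\K^{2p}$. It is definite at the places in $S$ and has signature $(p,p)$ at the others. The group $\pi_1B$ acts on it through $U_\K\oplus U_\K$. The determinants of this action are algebraic integers all of whose conjugates have absolute value one, so they are roots of unity. For any torsion free arithmetic subgroup $\Gamma\subset SU(h')$ we therefore get a map $g:B\to B\Gamma$, after passing to a finite cover of $B$.

We claim that $g^*=0$ on $H^j(\Gamma;\R)$ for $0<j<p$. If $S$ contains all places, then $\Gamma$ is trivial. Otherwise $\Gamma$ is an irreducible lattice in $\prod_{v\notin S}SU(p,p)$, and it is cocompact because $S\neq\emptyset$. The invariant forms are the cohomology of the compact dual, a product of Grassmannians. So in degrees below $p$, the ring $H^*(\Gamma;\R)$ is generated by the Chern classes of maximal positive subbundles of the standard flat bundles at the places $v\notin S$. For such a place, split the complex vector bundle $U_v=U_\K\otimes_v\C$ into $h$-positive and $h$-negative parts $U_v^+\oplus U_v^-$. Since $c$ is negative at $v$, the positive subbundle for $h'$ pulls back to the sum of $U_v^+\oplus U_v^-$ and a trivial bundle. This bundle is flat, so its real Chern classes vanish. The claim follows.

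On $B\Gamma$ we have the integral local system of $R$-modules $U'=\K^{2p}\otimes_\K V_\K^*$. The system $U'\otimes_RV$ is the sum of the standard representations at the embeddings $v$ with $V_\K\otimes_v\C\cong V$, so it is unitary. Let $\K_0$ be the center of $R$. Since $V_\K\otimes_\K V_\K^*\cong R\otimes_{\K_0}\K$, the pull-back $g^*U'$ is the sum of a constant module and $U^{\oplus m}$, where $m=2[\K:\K_0]$.

By the proof of Lemma \ref{realize}, we can choose $\Gamma$ so small that $U'$ has a free realization $P'$ over a quasi-covering $Y\to B\Gamma$ with connected fibers. Then $H^*(Y;\R)=H^*(\Gamma;\R)$. After a change of base, $g$ lifts to a map $\hat g$ into $Y$. By Lemma \ref{rational}, we may also assume that $m[P]-\hat g^*[P']$ is a constant class.

The map $\hat g$ is zero on rational homology in degrees $0<j<p$. So the rational components of $\kappa(P)$ vanish in these degrees, first on the new base and hence on the original one. As $p$ exceeds the dimension of the original base, $[P]\in N_B$.

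This conclusion holds for all data as in the lemma. In particular it holds for the pull-back of $P'$ to any finite complex over $Y$. Hence $\delta[P']\in H^q(Y;\R)$ is defined, and $m\,\delta[P]=\hat g^*\delta[P']=0$ because $q<p$.
\end{proof}

\subsection{Homology Not Seen by the Coefficients}

Admissibility puts no condition on terms of the second type. Here we use that their sum has rationally trivial $K$-theory class.

\begin{Lemma}\label{invisible}
Let $P$ and $Q$ be families with fibers $\Sph[G]^r$ whose monodromy on $R^r$ is trivial. If $[P]-[Q]\in N_B$, then $\delta([P]-[Q])=0$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the images of $\Z G$ in $R$ and $R'$. Let $\Gamma_r$ be the kernel of $GL_r(\Z G)\to GL_r(\Lambda)$. It embeds in $GL_r(\Lambda')$. Its image contains the congruence subgroup of level $|G|$, because $|G|$ times the unit of $R'$ lies in $\Z G$. So the image has finite index. Let $\cY_r$ be the classifying space of the components of $\Aut(\Sph[G]^r)$ that lie over $\Gamma_r$. It classifies families as in the statement, and $\cY_r\to BGL_r(\Lambda')$ is a quasi-covering.

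Put $K=BGL(\Lambda')^+$ and form the homotopy pull-backs
$$\widehat\cM_r=\cY_r\times_K\cY_r,\qquad \cM_r=BGL_r(\Lambda')\times_KBGL_r(\Lambda').$$
The map $\widehat\cM_r\to\cM_r$ is a quasi-covering. Let $x$ be the difference of the two tautological families over $\widehat\cM_r$. By construction, $\kappa(x)$ maps to zero in the $K$-theory of $\Lambda$ and of $\Lambda'$, and hence in that of $\Q G$. By (K2), $\kappa(x)$ has finite order on every finite complex. So we obtain a class $t_r=\delta(x)\in H^q(\widehat\cM_r;\R)$.

The rationalizations of the two tautological families are pulled back from $\cM_r$. By Lemma \ref{rational}, the two pull-backs of $t_r$ to $\widehat\cM_r\times_{\cM_r}\widehat\cM_r$ therefore agree. It follows that $t_r$ comes from a unique class $\theta_r\in H^q(\cM_r;\R)$. For a finite covering this is the usual transfer argument, and the case of a quasi-covering reduces to it by the factorization given above.

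Adding a constant summand to both families does not change $x$. Hence the $\theta_r$ are compatible and define a class $\theta$ on
$$\cM=BGL(\Lambda')\times_KBGL(\Lambda').$$
The map $BGL(\Lambda')\to K$ has acyclic homotopy fibers, and so does its pull-back, the projection $\cM\to BGL(\Lambda')$. The diagonal is a section of this projection, so it is a homology equivalence. But $\theta$ vanishes on the diagonal, since $x=0$ on the diagonal copy of each $\cY_r$. Thus $\theta=0$, and all $t_r$ are zero.

Finally let $P$ and $Q$ be as in the statement. Replacing both by a suitable multiple, we may assume that $\kappa(P)=\kappa(Q)$. Then the two maps $B\to\cY_r\to K$ are homotopic. So $[P]-[Q]$ is pulled back from $x$, and its difference torsion is pulled back from $t_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $E$ be admissible. By Proposition \ref{K0}, we have $[C(E)]\in N_B$ and $\delta(E,\F_V)=\delta[C(E)]$. After a change of base, decompose $[C(E)]$ as in Proposition \ref{devissage}. The constant class lies in $N_B$ and has zero difference torsion. The same holds for each term of the first type, by Lemma \ref{unitary}. Hence the sum of the terms of the second type lies in $N_B$.

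Collect the terms of the second type with positive sign into $P$ and those with negative sign into $Q$. Add constant free families to make the ranks equal. Lemma \ref{invisible} gives $\delta([P]-[Q])=0$, and therefore $\delta(E,\F_V)=0$.
\end{proof}

\end{document}
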